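\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sb}{\Sigma b}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Mil}{Mil}
\DeclareMathOperator{\mult}{mult}

\title{Harnack-Type Bound on the Local Betti Numbers of a Real Analytic Germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a real analytic germ in $\R^n$ of multiplicity $\mu$ whose complexification has pure dimension $d$. Alberti bounded the sum of the local Betti numbers of its generic affine $k$-plane sections by $\mu(2\mu-1)^{k-1}$, provided these sections avoid the singular locus of the tangent cone. We prove the bound $1+(\mu-1)^{m+1}$, where $m=k+d-n$ is the dimension of the section. It holds in every codimension, and the sections may now meet the singular locus at isolated points.

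The bound is attained for every $\mu$ when $m\le2$, and it is asymptotically attained for every $m$. We also show that no bound exists for any hypersurface tangent cone whose real singular locus meets an open set of sections in positive dimension. Bounds on the polar and local Lipschitz-Killing invariants follow.
\end{abstract}

\maketitle

Alberti \cite{Al} asked when the multiplicity of a real analytic germ controls the topology of its generic affine sections. When the sections avoid the singularities of the tangent cone, he identified them with sections of the cone and applied the Oleinik-Petrovsky-Thom-Milnor inequality. The exponent in the resulting bound is the dimension of the cutting plane, which may be far larger than that of the section.

Two kinds of earlier results suggest what the right bound is. For a hypersurface germ whose projectivized tangent cone has a nonsingular \emph{complex} section of the appropriate dimension, the bound $1+(\mu-1)^k$ follows from classical facts on Milnor numbers of plane sections \cite{Te} and the Smith inequality. For nonsingular projective varieties of dimension $m$ and degree $\mu$, Laszlo and Viterbo \cite{LV} bounded the total Betti number by $2^{m^2+2}\mu^{m+1}$. Kharlamov \cite[\S2.1]{Kh}, using a remark of Zak, lowered this to $\mu^{m+1}$ and suggested that hypersurfaces should be extremal. Zak \cite{Za} studied the extremal varieties of large degree. These global results do not cover the local problem. A section of the tangent cone may be arbitrarily singular at its non-real points, and if it has a real singular point, the section of the germ is an analytic deformation of it with a different topology.

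We show that in the local problem the hypersurface bound holds in all codimensions, also in the presence of isolated real singular points (theorem \ref{thm:main}). The proof occupies section \ref{sec:proof}. As in \cite{Kh}, it uses Morse theory for linear functions. Critical points are counted with equations obtained from generic projections, an idea of Mumford \cite{Mu}. Section \ref{sec:opt} proves that the constant and the range of $k$ are optimal in the sense of theorem \ref{thm:opt}, and section \ref{sec:appl} gives the applications.

\section{Statement of Main Results}

\subsection{Local Betti Numbers}
Homology has coefficients in $\mathbb F_2$. We write $b(Y)$ for the sum of the Betti numbers of a space or pair $Y$, and $\tilde b(Y)=b(Y)-1$ for a nonempty space. Upper bounds on $b$ also bound the ranks of integral homology used in \cite{Al}. The real points of $Y$ are denoted by $Y^\R$. If conjugation acts on $Y$, the Smith relations state that $b(Y^\R)\le b(Y)$ and $b(Y^\R)\equiv b(Y)\bmod 2$.

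\begin{defi}[\cite{Al}]
Let $X\subset\R^n$ be an analytic germ at $0$. For a $k$-dimensional vector subspace $D$ and $t\in D^\perp\setminus\{0\}$, put
$$\Sb(X,D,t)=\lim_{\epsilon\to0^+}\lim_{\lambda\to0^+}b\big(X\cap(\lambda t+D)\cap B_\epsilon\big),$$
where $B_\epsilon$ is the closed ball of radius $\epsilon$ about $0$. The number $\Sb(X,k)$ is the essential supremum of $\Sb(X,D,t)$ over $(D,t)$.
\end{defi}

\subsection{The Condition on the Tangent Cone}
Let $Z$ be the complexification of $X$. Its tangent cone $T$ is the scheme defined by the initial forms of the ideal of $Z$, and the degree of $T$ is the multiplicity $\mu$. Let $\Sing T$ be the set of complex points at which $T$ is not regular. Let $s_\C$ be its complex dimension and $s_\R\le s_\C$ the dimension of its set of real points.

\begin{defi}
The cone $T$ is \emph{$k$-tame} if the real points lying on components of $\Sing T$ of complex dimension greater than $n-k$ form a set of dimension less than $n-k$.
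\end{defi}

Thus $T$ is $k$-tame if $k<n-s_\R$, which is the hypothesis of \cite{Al}. It is also $k$-tame if $k\le n-s_\C$. For instance, hyperplane sections of a surface germ are covered as soon as $T$ is generically reduced. Tameness implies $k\le n-s_\R$, so a $k$-tame cone is $k'$-tame for all $k'<k$.

\subsection{Main Theorem and Its Optimality}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X\subset\R^n$ be a real analytic germ of multiplicity $\mu$ whose complexification has pure dimension $d<n$. Let $n-d\le k\le n-1$ and $m=k+d-n$. If the tangent cone is $k$-tame, then
$$\Sb(X,k)\le 1+(\mu-1)^{m+1}.$$
\end{theorem}

Compared with $\mu(2\mu-1)^{k-1}$, the exponent of $\mu$ drops by $n-d-1$ and the factor $2^{k-1}$ disappears. For $m=0$ the bound is $\mu$, which is proved in \cite{Al} with no condition on $T$. Pure dimensionality is necessary by \cite{Al}.

\begin{theorem}[Optimality]\label{thm:opt}
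Fix $n,d,k,m$ as above.
\begin{enumerate}
\item If $m\le 2$, the bound of theorem \ref{thm:main} is attained for every $\mu$. For every $m$, there are germs of multiplicity $\mu\to\infty$ with $\Sb(X,k)=(1-o(1))\mu^{m+1}$. All these germs satisfy $k<n-s_\C$.
\item Let $k\ge2$, and let $T$ be \emph{any} cone defined by one real form, with $k>n-s_\R$. Then $\Sb(X,k)$ is unbounded on the germs $X$ with tangent cone $T$, even on those with an isolated singularity.
\end{enumerate}
\end{theorem}

In particular, for a hypersurface cone with $s_\R=s_\C=s$, the numbers $\Sb(X,k)$ of the germs tangent to it are bounded if and only if $k\le n-s$.

\begin{rema}
Two questions are not settled here. First, we do not prove that the bound is attained exactly for every $\mu$ when $m\ge3$. This would follow from the existence of Smith-maximal \emph{affine} hypersurfaces of all degrees, transverse at infinity. Projective ones have been announced by Itenberg and Viro (see \cite{De}). Second, we say nothing about non-tame cones with $k=n-s_\R$. The example with tangent cone $(x^2+y^2)^2=0$ in \cite{Al} shows that there may then be no bound.
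\end{rema}

\section{Proof of Main Theorem}\label{sec:proof}

We assume $m\ge1$ and write $\alpha=\mu-1$. Subsection \ref{ss:red} reduces the theorem to a statement on perturbations of an affine variety. Subsection \ref{ss:hyp} proves it for hypersurfaces and curves. Subsection \ref{ss:step} compares a perturbation with a hyperplane section. In subsection \ref{ss:end}, this comparison and Castelnuovo's genus bound leave only hypersurfaces and three cases of small degree, which are treated directly.

\subsection{From the germ to a perturbed variety}\label{ss:red}

\begin{defi}
A reduced, conjugation-invariant algebraic set $V\subset\C^k$ of pure dimension $m\ge1$ is \emph{admissible} if:
\begin{enumerate}
\item[(a)] each real singular point of $V$ is isolated in $\Sing V$;
\item[(b)] at each of its real points at infinity, the projective closure $\overline V$ is smooth and transverse to the hyperplane at infinity.
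\end{enumerate}
A \emph{perturbation} of $V$ is a reduced, conjugation-invariant analytic set $\cW$ of pure dimension $m+1$ in a neighborhood of $\R^k\times\{0\}\subset\C^k\times\C$, whose scheme-theoretic fiber over $\lambda=0$ has support $V$ and is generically reduced. Its other fibers are denoted by $W_\lambda$.
\end{defi}

We shrink the neighborhood so that it contains no non-real singular point of $V$. The next statement is Hironaka's lemma.

\begin{lemma}\label{lem:hir}
If $V$ is normal at $p$, then $\mathcal O_{\cW,p}/(\lambda)=\mathcal O_{V,p}$.
\end{lemma}
\begin{proof}
Let $\tilde{\mathcal O}$ be the normalization of $\mathcal O_{\cW,p}$. The ring $\tilde{\mathcal O}/(\lambda)$ has no embedded primes and is generically equal to $\mathcal O_{V,p}$. So it is reduced, finite and birational over $\mathcal O_{V,p}$, hence equal to it. Nakayama's lemma gives $\tilde{\mathcal O}=\mathcal O_{\cW,p}$.
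\end{proof}

In particular, $W_\lambda$ converges smoothly to $V$ outside small balls about the finitely many real singular points. In these balls the singular set of $W_\lambda$ is compact, hence finite. By (b), $V^\R$ is transverse to all large spheres, so
$$b(\cW)=\limsup_{\lambda\to0^+}b(W_\lambda^\R\cap B_R)$$
does not depend on $R$ once $R$ is large.

\begin{theorem}\label{thm:pert}
If $V$ is admissible of dimension $m$ and degree $\mu$, then every perturbation of $V$ satisfies $b(\cW)\le1+\alpha^{m+1}$.
\end{theorem}

\begin{proof}[Proof that theorem \ref{thm:pert} implies theorem \ref{thm:main}]
Let $\mathcal Z\subset\C^n\times\C$ be the flat family with fiber $T$ over $0$ and $\lambda^{-1}Z$ over $\lambda\ne0$. Choose $(D,t)$ generic. The complexifications of $D$ and $t+D$ meet $T$ properly, and are transverse to its smooth part away from $0$. By tameness, $t+D$ avoids the components of $\Sing T$ of dimension greater than $n-k$, and $(t+D)_\C$ meets the other components in finitely many points. Since $s_\R\le n-k$, the space $D$ contains no nonzero point of $\Sing T$.

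Let $V$ be the union of those components of $T\cap(t+D)_\C$ that have a real point. If there is none, the sections considered below are empty. Otherwise $V$ is admissible of degree at most $\mu$, and near the real points the set $\mathcal Z\cap((t+D)_\C\times\C)$ is a perturbation $\cW$ of $V$. Up to a homothety, $W_\lambda^\R\cap B_R$ is the part of $X\cap(\lambda t+D)$ at distance $O(\lambda)$ from $0$.

It remains to find $R$ and $\epsilon$ such that $X\cap(\lambda t+D)$ is smooth and transverse to the spheres about $0$ in the region $R\lambda\le|x|\le\epsilon$, for then $\Sb(X,D,t)=b(\cW)$. If there are none, we get points of failure $x_i\to0$ with $\lambda_i/|x_i|\to0$. Rescale by $1/|x_i|$, and pass to a subsequence along which $x_i/|x_i|\to u\in T\cap D$. At $u$ the cone $T$ is smooth and transverse to $D$, so near $u$ the rescaled sections converge smoothly to $T\cap D$. This cone is transverse to the unit sphere, a contradiction.
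\end{proof}

The case $\mu=1$ of theorem \ref{thm:pert} is trivial, so from now on $\mu\ge2$.

\subsection{Hypersurfaces and curves}\label{ss:hyp}
We write $\Mil$ for the Milnor number.

\begin{prop}\label{prop:hyp}
Suppose $k=m+1$. For $R$ large and $\lambda>0$ small,
$$b(W_\lambda^\R\cap B_R)+\sum_q\Mil(W_\lambda,q)\le1+\alpha^{m+1},$$
where $q$ runs over the real singular points of $W_\lambda$ in $B_R$.
\end{prop}
\begin{proof}
Let $P$ be a real equation of $V$ of degree $\mu$. Near each real point, $\cW$ has a real equation that restricts to $P$ at $\lambda=0$. Glue these equations to each other, and to $P$ away from $V^\R$, by a partition of unity. This gives smooth functions $h=h_\lambda$ on $B=B_R$, tending to $P$, with zero set $W_\lambda^\R\cap B$. We arrange that $h$ is the analytic equation near each real singular point $p$ of $V$, and that $h=P$ near all other critical points of $P$.

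For $R$ large, a relation $\nabla P(x)=cx$ with $|x|=R$ forces $cP(x)>0$. Otherwise the leading form $P_\mu$ would satisfy $\nabla P_\mu(u)=c'u$ and $c'P_\mu(u)\le0$ for some real unit vector $u$. Euler's identity then gives $c'=0$, contrary to (b). The same property holds for $h$ and its small perturbations. So the boundary of $B$ contributes nothing to the Morse theory of $h$ above level $0$, or of $-h$ above level $0$.

By Mayer-Vietoris,
$$b(W_\lambda^\R\cap B)-1\le b(B,\{h\le0\})+b(B,\{h\ge0\}).$$
For small $\tau>0$ the sets on the right may be replaced by $\{h\le\tau\}$ and $\{h\ge-\tau\}$. Let $\phi$ be a generic real linear form, much smaller than $\tau$. The right side is then at most the number of critical points of $h+\phi$ with value outside $[-\tau,\tau]$.

Near $p$ there are at most $\Mil(V,p)-\sum_{q\text{ near }p}\Mil(W_\lambda,q)$ such points. The remaining ones are nondegenerate critical points of $P+\phi$. By B\'ezout's theorem $P+\phi$ has at most $\alpha^{m+1}$ complex critical points, and $\Mil(V,p)$ of them are near each $p$. Adding up gives the claim.
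\end{proof}

\begin{coro}\label{cor:curve}
Theorem \ref{thm:pert} holds for $m=1$.
\end{coro}
\begin{proof}
Let $\pi$ be a generic real projection to $\C^2$. The curve $\pi(V)$ is admissible of degree $\mu$. Its real points are the images of real points of $V$, together with solitary nodes coming from conjugate pairs. The image of $\cW$, completed by the constant family near these nodes, is a perturbation $\cW'$ of $\pi(V)$.

The set $(W'_\lambda)^\R$ arises from $W_\lambda^\R$ by finitely many identifications of two points and by adding isolated points. Each identification changes $b$ by one. The number of identifications at a point $q$ is less than the number of branches of $W'_\lambda$ at $q$, hence at most $\Mil(W'_\lambda,q)$. Now apply proposition \ref{prop:hyp}.
\end{proof}

\subsection{Comparison with a hyperplane section}\label{ss:step}
Let $m\ge2$ and let $\ell_1,\dots,\ell_m$ be generic linear forms. For $Y$ of pure dimension $m$, the polar variety $P_j(Y)$ is the closure of the critical locus of $(\ell_1,\dots,\ell_{m-j+1})$ on the smooth part of $Y$. Thus $P_1\supset\dots\supset P_m$. By generic transversality, $P_j$ is empty or of pure codimension $j$, and the critical scheme is generically reduced.

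For a germ $(Y,q)$ that is smooth off $q$, the complex link $L_Y$ is the Milnor fiber of $\ell_1$. We use the following known facts.
\begin{itemize}
\item $L_Y$ is homotopy equivalent to a CW complex with $\mult_qY$ vertices and $p_j=\mult_qP_j(Y)$ cells of dimension $j$, for $1\le j\le m-1$ \cite{LT,Ma}.
\item $L_Y$ is the page of an open book on the link of $Y$, and for a complete intersection it is homotopy equivalent to a bouquet of $(m-1)$-spheres \cite{Ha}.
\end{itemize}

\begin{lemma}\label{lem:link}
If $Y$ is irreducible, then $\tilde b(L_Y)\le p_1+\dots+p_{m-1}$. If moreover $Y$ has multiplicity at most $2$ or is a complete intersection, then $\tilde b(L_Y)\le p_{m-1}$.
\end{lemma}
\begin{proof}
Every component of $L_Y$ has boundary, so the monodromy of the open book preserves it. The link of $Y$ is connected, hence so is $L_Y$. This gives the first inequality. The second is clear for complete intersections. If $Y$ has multiplicity $2$, its normalization is a hypersurface $z^2=\Delta(\ell_1,\dots,\ell_m)$ with an isolated singularity, and it is homeomorphic to $Y$. So $L_Y$ is again a bouquet of $(m-1)$-spheres.
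\end{proof}

\begin{lemma}[Conservation of number]\label{lem:cons}
Let $Y_\lambda$ and $Y$ be analytic sets of pure dimension $r\ge1$ near a point $\xi$. Suppose that all limit points of the $Y_\lambda$ lie in $Y$, and that $Y_\lambda\to Y$ smoothly, with multiplicity one, outside a nowhere dense analytic subset of $Y$. Let $G_\lambda\to G$ be holomorphic maps to $\C^r$, with $\xi$ isolated in $Y\cap G^{-1}(0)$. Then for small $\lambda$ the zeros of $G_\lambda|Y_\lambda$ near $\xi$ are finite in number, and their local degrees add up to that of $G|Y$ at $\xi$.
\end{lemma}
\begin{proof}
On the boundary of a small ball about $\xi$, the maps $G_\lambda|Y_\lambda$ stay away from $0$. So they are finite branched coverings of a fixed neighborhood of $0$. Their degrees can be computed over a generic point, over which the convergence is smooth.
\end{proof}

\begin{prop}\label{prop:step}
Let $m\ge2$ and $\kappa=\deg P_1(V)$. For almost every real hyperplane section $V'$ of $V$,
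$$b(\cW)\le b\big((V')^\R\big)+\alpha^{m-1}\kappa+\tfrac12(\mu\alpha-\kappa).$$
The last term can be omitted if $V$ has no real singular point.
\end{prop}

\begin{proof}
Let $\lambda$ run through a sequence realizing $b(\cW)$, and write $W=W_\lambda$. Choose real forms $\ell_j$ that are generic for $V$, for each $W_\lambda$, and for each branch of $W_\lambda$ at each singular point. These are countably many conditions of full measure. Put $V'=V\cap\{\ell_1=a\}$ with $a\in\R$ generic. Then take $R$ large and $\lambda$ small.

\emph{Step 1: Morse theory.} We apply stratified Morse theory \cite{GM} to $|\ell_1-a|$ on $W^\R\cap B_R$. Its zero set is isotopic to $(V')^\R\cap B_R$.

The boundary contributes nothing. Indeed, by (b), $V^\R/R$ converges smoothly near the unit sphere to a cone $C$. If $d\ell_1=c\,u\cdot dx$ on $T_uC$ with $|u|=1$, then $c=\ell_1(u)$, and $c\ne0$ because $\ker\ell_1$ is transverse to $C\setminus\{0\}$. So $|\ell_1-a|$ increases outwards at every critical point on the boundary.

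A smooth critical point changes $b$ by one. At a singular point $q$, one attaches a cone over the real part of the complex link $L_q$. By the Smith relations this changes $b$ by at most $\tilde b(L_q)$, also when the real part is empty. If $W$ has $r_q$ branches $Y$ at $q$, then $L_q$ is the disjoint union of the $L_Y$. Hence
\begin{equation}\label{eq:morse}
b(W^\R\cap B_R)\le b\big((V')^\R\big)+N+\sum_q\sum_Y\tilde b(L_Y)+\sum_q(r_q-1).
\end{equation}
Here $N$ counts the smooth real critical points of $\ell_1$ in $B_R$, and $q$ runs over the real singular points in $B_R$.

\emph{Step 2: equations for polar varieties.} Fix $2\le j\le m$. Choose further generic linear forms $\psi_1,\dots,\psi_{j-1},\psi$, and put $\pi=(\ell_1,\dots,\ell_{m-j+1},\psi_1,\dots,\psi_{j-1})$. The function
$$F(y,w)=\prod_{z\in V,\ \pi(z)=y}(w-\psi(z)),$$
with points counted with multiplicity, is a polynomial of degree $\mu$. Let $g_j=(\partial F/\partial w)(\pi,\psi)$, which has degree at most $\alpha$. For $x\in V$, the value $g_j(x)$ is the product of $\psi(x)-\psi(z)$ over the other $\mu-1$ points of the fiber of $\pi$. So $g_j$ is nonzero at any prescribed smooth point outside $P_j(V)$, for generic choices of the new forms.

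Near a real point $\xi$ of $V$, replace the sheets through $\xi$ in this product by the corresponding sheets of $W_\lambda$. We obtain holomorphic functions $F^\lambda\to F$ and $g_j^\lambda\to g_j$. The function $g_j^\lambda$ vanishes on $P_j(W)$, where $\pi$ is ramified. At the image of a point $q$, the function $F^\lambda$ has order at least $\mult_qW$, since its divisor contains the direct image of $W$. So $g_j^\lambda$ has order at least $\mult_qW-1$ at $q$.

Choose $g_2,\dots,g_m$ in turn, so that $g_j$ vanishes identically on no component of $P_1(V)\cap\{g_2=\dots=g_{j-1}=0\}$ other than those contained in $P_j(V)\cup\Sing V$. By (a), this last set has dimension at most $m-j$ at every real point. By induction, so has $P_1(V)\cap\{g_2=\dots=g_j=0\}$. Thus the real zeros of $G=(g_2,\dots,g_m)$ on $P_1(V)$ are isolated complex zeros. By B\'ezout's theorem their local degrees add up to at most $\alpha^{m-1}\kappa$.

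\emph{Step 3: counting critical points.} All limit points of $P_1(W_\lambda)$ lie in $P_1(V)$. This is clear at smooth points of $V$. At a singular point it holds because $P_1(W_\lambda)$ has no compact component. So lemma \ref{lem:cons} applies to $P_1$ and $G$, and the local degrees of $G^\lambda|P_1(W)$ at its real zeros in $B_R$ add up to at most $\alpha^{m-1}\kappa$.

Each smooth critical point of $\ell_1$ lies on all the $P_j(W)$, so it is such a zero. For a branch $Y$ of multiplicity $\mu_Y$ at a singular point $q$, let $e_Y$ be the local degree of $G^\lambda|P_1(Y)$, taken to be $0$ if $P_1(Y)$ is empty. The effective cycle cut on $P_1(Y)$ by $g^\lambda_2,\dots,g^\lambda_j$ has dimension $m-j$ and contains $P_j(Y)$. The remaining functions have order at least $\mu_Y-1$. Therefore
$$e_Y\ge(\mu_Y-1)^{m-j}p_j\qquad(1\le j\le m-1).$$
If $\mu_Y\ge3$, this gives $p_1+\dots+p_{m-1}\le e_Y$. If $\mu_Y=2$, it gives $p_{m-1}\le e_Y$. If $\mu_Y=1$, the space $L_Y$ is contractible. By lemma \ref{lem:link}, $\tilde b(L_Y)\le e_Y$ in every case, so
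\begin{equation}\label{eq:crit}
N+\sum_q\sum_Y\tilde b(L_Y)\le\alpha^{m-1}\kappa.
\end{equation}

\emph{Step 4: counting branches.} We use the residual intersections familiar from the double point formula \cite{Fu}. Let $\phi_1,\dots,\phi_{2m}$ be linear forms, generic for $V$ and all $W_\lambda$. Let $\Lambda_j\subset V\times V$ be the closure of
$$\{(x,y):x\ne y,\ \phi_i(x)=\phi_i(y)\text{ for }i\le j\}.$$
It is empty or of pure dimension $2m-j$, and it is a union of components of a hyperplane section of $\Lambda_{j-1}$. We have $\deg\Lambda_0=\mu^2$. For $j=m$, the hyperplane section also contains the diagonal copy of $V$. For $j=m+1$, it also contains the diagonal copy of the first polar variety of $(\phi_1,\dots,\phi_m)$. As $2m-1\ge m+1$, the curve $\Lambda=\Lambda_{2m-1}$ satisfies
$$\deg\Lambda\le\mu^2-\mu-\kappa=\mu\alpha-\kappa.$$

Define $\Lambda(W)$ in the same way near $(p,p)$, where $p$ is a real singular point of $V$. The map $\Phi=(\phi_1,\dots,\phi_{2m-1})$ is finite on $V$, and it is an immersion outside a finite set. So the limit points of $\Lambda(W_\lambda)$ near $(p,p)$ lie in $\Lambda$; for $(p,p)$ itself, use again that there is no compact component. At a generic point of $\Lambda$ the defining intersection is transverse. Hence lemma \ref{lem:cons} applies to $\Lambda$ and the linear function $\phi_{2m}(x)-\phi_{2m}(y)$.

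For distinct branches $Y,Y'$ at $q$, the $2m-1$ equations $\Phi(x)=\Phi(y)$ cut out in $Y\times Y'$ a curve through $(q,q)$, which belongs to $\Lambda(W)$. Different ordered pairs give curves with no common component, since $\Phi$ is finite on $W$. Therefore
\begin{equation}\label{eq:branch}
2\sum_q(r_q-1)\le\sum_qr_q(r_q-1)\le\deg\Lambda\le\mu\alpha-\kappa.
\end{equation}
The proposition follows from \eqref{eq:morse}, \eqref{eq:crit} and \eqref{eq:branch}.
\end{proof}

\subsection{Proof of theorem \ref{thm:pert}}\label{ss:end}
By corollary \ref{cor:curve} we may assume $m\ge2$. Let $\Gamma$ be a generic real curve section of $V$. It has the same number $c$ of irreducible components as $V$. Let $g$ be the sum of their geometric genera, and put
$$\rho=2g-2c+2\mu.$$
The preimage of a generic line under $(\ell_1,\dots,\ell_m)$ is a generic curve section, and it meets $P_1(V)$ in $\kappa$ ramification points. So $\kappa\le\rho$ by Riemann-Hurwitz. The curve $\Gamma$ has no real singular point, and the Smith inequality for its affine normalization gives $b(\Gamma^\R)\le2g+\mu=\rho+2c-\mu$.

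Generic real hyperplane sections of $V$ are admissible, have no real singular point, and have the same $\mu,c,\rho$. Apply proposition \ref{prop:step} to $\cW$, and then to the constant families of the successive sections. With $S=1+\alpha+\dots+\alpha^{m-1}$, we get
$$b(\cW)\le\rho\big(S-\tfrac12\big)+\tfrac12\mu\alpha+2c-\mu.$$
Writing $\rho=\alpha(\alpha-1)-\sigma$, this becomes
\begin{equation}\label{eq:num}
b(\cW)\le\alpha^{m+1}+2c-\mu-\sigma\big(S-\tfrac12\big).
\end{equation}

\subsubsection{Reducible varieties}
If the components have degrees $\mu_i$, then $\rho\le\sum\mu_i(\mu_i-1)\le(\mu-c+1)(\mu-c)$. For $c=2$ this gives $\sigma\ge0$, and \eqref{eq:num} suffices when $\mu\ge3$. For $c\ge3$ it gives $\sigma\ge2(\alpha-1)\ge2$. Then $\sigma(S-\frac12)\ge\alpha\ge2c-\mu-1$, and \eqref{eq:num} suffices again.

There remains a union of two $m$-planes. The intersection of their closures is a real linear space, so by (b) it is empty or a single affine point $p$. In the first case $b(\cW)\le2$. In the second, near $p$ the normalization of $W_\lambda$ is a double cover of a ball in $\C^m$. Its branch divisor is compact, hence empty. So $W_\lambda$ is a union of two graphs converging to the planes, and these graphs have at most one common point. Its real part is a union of two discs with at most one common point, or consists of at most one point. Thus $b(\cW)\le2$.

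\subsubsection{Irreducible varieties}
If $c=1$ and $\sigma\ge0$, then \eqref{eq:num} suffices. The condition $\sigma\ge0$ means $2g\le(\mu-1)(\mu-4)$. A curve that is not planar satisfies Castelnuovo's inequality $g\le\lfloor(\mu-2)^2/4\rfloor$. So $\sigma\ge0$ unless $\Gamma$ is planar, a twisted cubic, or an elliptic quartic. Let $E$ be the affine span of $V$. In these three cases $V\subset E$ is respectively a hypersurface, a cubic of minimal degree \cite{EH}, or a complete intersection of two quadrics.

In each case $V$ is Cohen-Macaulay, hence normal at its real points by (a). By lemma \ref{lem:hir}, $\cW$ is a flat deformation of $V$, and local equations of $V$ lift to equations of $\cW$. Lifting the linear equations of $E$ shows that orthogonal projection to $E$ embeds $\cW$ near its real points. So we may assume $E=\C^k$. The hypersurface case is then proposition \ref{prop:hyp}.

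\emph{Two quadrics $Q_1=Q_2=0$.} In step 2, take instead $g_j=\det(\partial_{v_s}Q_r)_{r,s=1,2}$, with $v_1,v_2$ generic in $\ker(\ell_1,\dots,\ell_{m-j+1})$. These functions have degree at most $2$, and can be chosen nonzero at any prescribed smooth point outside $P_j(V)$. Lifting $Q_1,Q_2$ gives functions $g_j^\lambda$ that vanish on $P_j(W)$ and at the singular points of $W$. These points are isolated complete intersections of dimension at least $2$. So $r_q=1$, and $\tilde b(L_Y)\le p_{m-1}\le e_Y$ by lemma \ref{lem:link}. The proof of proposition \ref{prop:step} now gives $b(\cW)\le b((V')^\R)+2^{m-1}\kappa$, and likewise for the successive sections. As $\rho=8$ and $b(\Gamma^\R)\le6$,
$$b(\cW)\le6+8(2+\dots+2^{m-1})=2^{m+3}-10<1+3^{m+1}.$$

\emph{The cubic.} By \cite{EH}, $\overline V$ is a smooth rational normal scroll or a cone over one, possibly over the twisted cubic. The vertex is a real linear space, so by (b) it is empty or a single affine point $p$.

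If it is empty, $\overline V$ and its generic hyperplane section have total Betti numbers $2m$ and $2m-2$. Smith's inequality and Lefschetz duality give $b(\cW)=b(V^\R)\le4m-2\le1+2^{m+1}$.

Otherwise $V$ is the cone $\{\operatorname{rank}M\le1\}$, where $M$ is a $2\times3$ matrix of linear forms in $x-p$. The matrix $M$ vanishes only at $p$, and for every row vector $u\ne0$ the three entries of $uM$ are independent. Flat deformations of such a variety are obtained by deforming the matrix \cite{Ar}. So in a small complex ball $U$ about $p$, we have $W_\lambda=\{\operatorname{rank}M_\lambda\le1\}$. The space $\{(x,[u])\in U\times\PP^1:uM_\lambda(x)=0\}$ is a ball bundle over $\PP^1$. It maps bijectively onto $W_\lambda\cap U$, except that it contracts a section if $M_\lambda$ has a zero, which is then unique. Hence $b(W_\lambda\cap U)\le2$. Since $V$ is a cone, Smith's inequality gives $b(\cW)\le2$.

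This proves theorems \ref{thm:pert} and \ref{thm:main}.\qed

\section{Proof of Optimality}\label{sec:opt}

\subsection{Sharpness of the constant}
Let $P$ be a real polynomial of degree $\mu$ in $m+1$ variables whose projective hypersurface is nonsingular, transverse at infinity, and has real points. Let $F$ be its homogenization, and put
$$X=\{F=0\}\times\R^{d-m-1}\times\{0\}\subset\R^n.$$
This cone has multiplicity $\mu$, and $s_\C\le d-m-1<n-k$. By transversality, its sections by an open set of $k$-planes are diffeomorphic to $\{P=0\}$. So $\Sb(X,k)\ge b(\{P=0\})$, and it suffices to choose $P$.

For $m=0$, take $\mu$ real roots. For $m=1$, Harnack's curve has $\binom{\mu-1}2$ ovals and $\mu$ arcs in the affine plane, so $b=1+(\mu-1)^2$. For any $m$, Itenberg and Viro \cite{IV} constructed nonsingular real hypersurfaces of degree $\mu$ in $\PP^{m+1}$ whose real parts have $b=(1-o(1))\mu^{m+1}$. Removing a generic hyperplane section changes $b$ by $O(\mu^m)$, by Smith's inequality. This proves the asymptotic statement.

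For $m=2$ we use the construction of maximal surfaces in \cite{It,IV}, and check that the affine part is maximal. Let $\Delta_j=\{\mu\ge y_1\ge\dots\ge y_j\ge0\}$, and let $y\in\Delta_3$ stand for the monomial $x_1^{y_1-y_2}x_2^{y_2-y_3}x_3^{y_3}$. Cut $\Delta_1$ into unit segments. Given the triangulation of $\Delta_j$, fix an order $\prec$ on the classes of lattice points modulo $2$. For each maximal simplex, each vertex $v$ of it, and $0\le s<v_j$, form the simplex of $\Delta_{j+1}$ with vertices
$$(v,s),\quad(v,s+1),\quad(u,u_j)\text{ for }u\prec v,\quad(u,0)\text{ for }u\succ v,$$
where $u$ runs over the other vertices. This triangulation is primitive. It is also convex: if $\nu$ is a height function on $\Delta_j$ and $\omega(v)$ is the rank of the class of $v$, take $K^2\nu(v)+K\omega(v)s+s^2$ with $K$ large. Viro's theorem \cite{Vi}, with all signs positive, yields a polynomial $P$. In each orthant, its zero set is isotopic to the piecewise linear surface separating the vertices whose monomials have opposite signs there.

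Consider a vertex with $y_1>y_2>y_3>0$. Its neighbors are $(y_1,y_2,y_3\pm1)$ and lifts of the neighbors of $(y_1,y_2)$. The class of a lift depends only on the class of the point lifted. By induction, the neighbors fall into three classes, which together with the class of $y$ are affinely independent modulo $2$. Hence in some orthant the sign of $y$ is opposite to that of all its neighbors. This gives a spherical component if $y_1<\mu$, and an open disc if $y_1=\mu$. At least one more component meets the coordinate axes. So
$$b_2\ge\tbinom{\mu-1}3,\qquad b_0\ge\tbinom{\mu-1}3+\tbinom{\mu-1}2+1.$$
A primitive patchworked surface has Euler characteristic $\chi=(4\mu-\mu^3)/3$ \cite{It}, and removing the curve at infinity does not change it. Therefore
$$b=2(b_0+b_2)-\chi\ge\mu^3-3\mu^2+3\mu=1+(\mu-1)^3.$$
This proves point (1) of theorem \ref{thm:opt}.

\subsection{Necessity of the range}
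Let $T=\{F=0\}$ with $\deg F=\mu$ and $s_\R>n-k$. Choose a real algebraic cone $S_0\subset(\Sing T)^\R$ of dimension $n-k+1$. Choose a nonsingular point $p\ne0$ of $S_0$ near which the Hessian of $F$ has constant rank along $S_0$. Let $u_i$ be homogeneous generators of the ideal of $S_0$. Choose exponents so that $G=\sum|x|^{2e_i}u_i^2$ is a form of degree $\mu+r$ with $r\ge1$.

Let $A_0$ be an affine $k$-plane that avoids $0$ and is transverse to $S_0$ at $p$. On each plane $A$ near $A_0$, take local coordinates $(w,y',y'')$, depending continuously on $A$, in which the curve $S_0\cap A$ is the $w$-axis. Both $F$ and $G$ vanish to second order along this axis, and the transverse Hessian of $G$ is positive definite. The transverse Hessian of $F$ has constant rank. So we can arrange that it is positive semidefinite on $\{y''=0\}$ and negative definite on $\{y'=0\}$.

Fix $N$ and values $w_0<\dots<w_{2N+1}$. By interpolation on $A_0$, there is a form $H$ of degree $\mu+r'$, with $r'\ge6r$, whose sign at $(w_i,0,0)$ is $(-1)^i$. Let $f=F+G+H$ and $X=\{f=0\}$. After a small generic change of $H$, Bertini's theorem shows that $f=0$ has an isolated singularity over $\C$. With $\tau=\lambda^r$,
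$$f_\lambda(x):=\lambda^{-\mu}f(\lambda x)=F+\tau G+\lambda^{r'}H.$$
In $A$, consider for $1\le i\le N$ the discs
\begin{align*}
D_i^+&=\{w_{2i-2}\le w\le w_{2i},\ |y'|\le\tau^2,\ y''=0\},\\
D_i^-&=\{w_{2i-1}\le w\le w_{2i+1},\ y'=0,\ |y''|\le\tau^2\}.
\end{align*}
For small $\lambda$ and some constant $c_0>0$, we have $F+\tau G\ge c_0\tau|y'|^2$ on $D_i^+$ and $F+\tau G\le-c_0|y''|^2$ on $D_i^-$. The term $\lambda^{r'}H$ is $O(\tau^6)$, and on the ends of $D_i^\pm$ it has the sign $\pm$. Hence $f_\lambda>0$ on $\partial D_i^+$ and $f_\lambda<0$ on $\partial D_i^-$.

The linking number of $\partial D_j^+$ and $\partial D_i^-$ in $A$ is $\pm1$ if $j\in\{i,i+1\}$, and $0$ otherwise. This matrix is invertible. So in any ball of $A$ containing the discs, the cycles $\partial D_j^+$ are independent in the reduced homology of $\{f_\lambda\ge0\}$. By Mayer-Vietoris, this group is a direct summand of the reduced homology of $\{f_\lambda=0\}$. Since this holds for all $A$ near $A_0$, we have $\Sb(X,k)\ge N$.

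Finally, $n\ge3$, so the germ $f$ is irreducible, and it changes sign arbitrarily near $0$. It therefore generates the ideal of $X$, and the tangent cone of $X$ is $T$. This proves point (2) of theorem \ref{thm:opt}.\qed

\section{Bound on Polar and Lipschitz-Killing Invariants}\label{sec:appl}

The polar invariant $\sigma_j(X)$ of Comte and Merle \cite{CM} is the mean Euler characteristic of the local sections of $X$ by affine planes of codimension $j$. Hence $|\sigma_j(X)|\le\Sb(X,n-j)$, and $\sigma_j(X)=0$ for $j>d$. By \cite[Th\'eor\`eme 3.1]{CM}, the local Lipschitz-Killing invariants satisfy $\Lambda_l^{loc}=\sum_{j\ge l}M_{l,j}\sigma_j$, with constants $M_{l,j}$ that do not depend on $X$. Theorem \ref{thm:main} thus improves the estimates of \cite{Al} as follows.

\begin{coro}
Let $X$ have multiplicity $\mu$ and a complexification of pure dimension $d<n$. Let $1\le l\le d$, and suppose that the tangent cone is $(n-l)$-tame, for instance that $s_\R<l$ or $s_\C\le l$. Then $|\sigma_j(X)|\le1+(\mu-1)^{d-j+1}$ for $l\le j\le d$, and
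$$|\Lambda_l^{loc}(X)|\le\sum_{j=l}^d|M_{l,j}|\big(1+(\mu-1)^{d-j+1}\big).$$
\end{coro}

\end{document}
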